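# The Jump at the Fermi Surface of a Two Dimensional Fermi Liquid: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz constructed the zero temperature Green's functions of weakly coupled fermions with an asymmetric Fermi curve. In a further paper they proved that the momentum distribution jumps across that curve. We derive the jump from their construction by a short argument. The only multiscale estimates that we import concern kernels without external legs. External legs are handled by one bound on a renormalization group step and an elementary count of sectors.

**Table of Contents**

- §I Introduction
- §II The Two Point Function in Momentum Space
- §III Norms with an External Label
- §IV The Recursion for the External Field
  - One Scale
  - Passing to Shorter Sectors
  - Summing over Scales
- References
- Notation

## I. Introduction

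We consider the two dimensional model of [FKTf1] at temperature zero. Its free propagator is $U(\mathbf k)/(ik_0-e(\mathbf k))$. The cutoff $U$ is smooth, has compact support and equals one near the Fermi curve $F=\{e=0\}$. The dispersion relation obeys [FKTf1, Hypothesis I.12]. In particular, $F$ is smooth, strictly convex and strongly asymmetric, and $\nabla e\ne0$ on $F$. The interaction $V$ is small, of short range, translation invariant and spin independent.

Theorem I.4 of [FKTf1], which is proven in [FKTf2], constructs the renormalized Green's functions in position space. Let $G_2$ be the two point function. Our goal is the following result, which is Theorem I.5 of [FKTf1] and the main theorem of [FKTf3].

**Theorem I.1.** *Assume the hypotheses of [FKTf1, Theorem I.4], and let $V$ obey the reality condition [FKTf1, (I.1)].*

i) *The Fourier transform $\check G_2(k)$ of $G_2\big((0,0,\uparrow),(x_0,\mathbf x,\uparrow)\big)$ exists and is continuous wherever $ik_0-e(\mathbf k)\ne0$. Where $U(\mathbf k)=1$, it equals $[ik_0-e(\mathbf k)-\Sigma(k)]^{-1}$ with $\Sigma$ continuous.*

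ii) *The momentum distribution*
$$n(\mathbf k)=\lim_{\tau\to0+}\int\frac{dk_0}{2\pi}\,e^{ik_0\tau}\,\check G_2(k_0,\mathbf k)$$
*exists and is continuous off $F$.*

iii) *Both one sided limits of $n$ exist at each $\bar{\mathbf k}\in F$, and*
$$\lim_{\substack{\mathbf k\to\bar{\mathbf k}\\ e(\mathbf k)<0}}n(\mathbf k)-\lim_{\substack{\mathbf k\to\bar{\mathbf k}\\ e(\mathbf k)>0}}n(\mathbf k)=\Big[1-\tfrac1i\tfrac{\partial\Sigma}{\partial k_0}(0,\bar{\mathbf k})\Big]^{-1}=1+O(V)>\tfrac12 .$$

The proof in [FKTf3] repeats the induction of [FKTf2] for amputated kernels with external momenta, together with their derivatives in the momenta and in the counterterm. It keeps the four legged kernels bounded. This requires ladders with external momenta and the cancellations between scales of [FKTl].

For Theorem I.1, kernels with external legs need not stay bounded. They do not feed back into the other kernels, so we may rescale the external field at each step to keep them small. Even with a crude count of sectors, the contributions to $\check G_2(k)$ from scales beyond that of $k$ then decay geometrically. We also need a small power gain in the two legged kernels, which we read off from the Wick ordered flow equation.

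Like [FKTf3], we start from the construction in [FKTf2]. What we take from it is stated in Theorem II.2. We use no result of [FKTf3], and we do not need its assumption of bar/unbar symmetry. We do not reprove its theorem on the four point function [FKTf1, Theorem I.7] or its Hölder estimates on $\Sigma$.

Several ingredients come from earlier work. Sectors were introduced in [FMRT]. The gain from overlapping loops is due to [FST], and its expression through norms with three fixed sectors to [FKTr2, FKTo3]. Salmhofer [S] observed that the Wick ordered flow equation displays these loops directly. Carrying a source through a flow that is already under control is a standard device; see for example [BGM]. From [FKTf3] we take the idea of counting an external momentum as a fixed sector, and of extracting the jump by dominated convergence.

## II. The Two Point Function in Momentum Space

We follow the conventions of [FKTf1, FKTf2]. The external field $\phi$ and the internal field $\psi$ are indexed by $\xi=(x,\sigma,a)\in\mathbb R^3\times\{\uparrow,\downarrow\}\times\{0,1\}$. All Grassmann functions are even, translation invariant and particle number conserving. Their constant terms are dropped.

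A function $X(k)$ defines a covariance for $\psi$, with Laplacian $\Delta_X$. Thus $e^{\Delta_X}$ is Gaussian convolution and $e^{-\Delta_X}$ is Wick ordering. We write $\Omega_X(\mathcal W)=\log\big(e^{\Delta_X}e^{\mathcal W}\big)$, understood as a Taylor series in $\mathcal W$. The source term is $\phi J\psi$, and $XJ$ multiplies the Fourier components of $\phi$ by $\pm X(k)$.

Let $M$ be the scale parameter and $\frac12<\aleph<\frac23$. Set
$$E(k)=|ik_0-e(\mathbf k)|,\qquad \mathfrak l_j=M^{-\aleph j},\qquad \mathcal N_j=\{E\le\sqrt2\,M^{1/2-j}\}.$$
The cutoff $\nu^{(\ge j)}$ is a smooth function of $M^jE$. It is supported in $\mathcal N_j$ and equals one for $E\le M^{1/2-j}$. Put $\nu^{(j)}=\nu^{(\ge j)}-\nu^{(\ge j+1)}$. The set $\Sigma_j$ consists of the sectors of length $\mathfrak l_j$ that cover $\mathcal N_j$. The scales up to a fixed $j_0\ge2$ are integrated out in one step.

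We write $\lambda$ for the quantity $\lambda_0^{1-\upsilon}$ of [FKTf2], where $\lambda_0$ is the radius of the ball of allowed interactions and $0<\upsilon<\frac14$. Constants denoted $\kappa$ are independent of $M$. Constants denoted $\mathrm{const}$ may depend on $M$. Neither depends on scales, momenta or $\lambda$. As in [FKTf2, FKTf3], $M$ is taken sufficiently large and then $\lambda$ sufficiently small.

**Definition II.1.** For a translation invariant kernel $f(\xi_1,\dots,\xi_n)$, let $\|f\|$ be its $L^1$ norm with $x_1=0$, summed over all indices $\sigma,a$. We allow finite measures, with the total variation norm.

Suppose that each leg also carries a label, such as a sector. For $p=1,3$, fix the labels of $p$ legs and sum $\|f(\,\cdot\,;s_1,\dots,s_n)\|$ over the other labels. The maximum over the choice of these legs and of their labels is $|f|_p$. When $n=2$, set $|f|_3=0$.

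If the construction of [FKTf2] is stopped at scale $N>j_0$, it attaches a counterterm $K_j=\mathrm{ren}_{j,N}(0)$ to each scale $j_0\le j\le N$, with $K_N=0$. We evaluate all of its data at these counterterms. Apart from the functions $\check p^{(m)}$, the objects below therefore depend on $N$.

**Theorem II.2 ([FKTf2]).** *There are Grassmann functions $\mathcal G_j(\phi)$ and $\mathcal W_j(\phi,\psi)$, $j_0<j\le N+1$, with $\mathcal W_j(\phi,0)=0$, and covariances $C_j,D_j,X_j$ with the following properties.*

**(P1)** *Set*
$$S=\frac{U-\nu^{(\ge j_0+1)}}{ik_0-e+\check K_{j_0}},\qquad \mathcal Y=\Omega_S(\mathcal V),$$
*where $\mathcal V$ is the interaction with kernel $V$. Up to terms independent of $\phi$, and for $\psi$ with momenta in $\mathcal N_{j_0+1}$ and $\mathcal N_{j+1}$ respectively,*
$$\begin{aligned}
\mathcal G_{j_0+1}+\mathcal W_{j_0+1}&=\tfrac12\phi JSJ\phi+\big(e^{\Delta_{X_{j_0}}}\mathcal Y\big)(\psi+SJ\phi),\\
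\mathcal G_{j+1}+\mathcal W_{j+1}&=\mathcal G_j+\tfrac12\phi JC_jJ\phi+\Big(e^{\Delta_{D_j+X_j}}\,\Omega_{C_j}\big(e^{-\Delta_{C_j+D_j}}\mathcal W_j\big)\Big)(\phi,\psi+C_jJ\phi).
\end{aligned}$$
*Here $X_N=0$. The two point function defined by $\mathcal G_{N+1}$ is bounded, and it converges pointwise to $G_2$ as $N\to\infty$.*

**(P2)** *We have $C_j=\nu^{(j)}/(ik_0-e-\check u_j)$, with $u_j$ a sectorized two legged kernel. The functions $D_j$ and $X_j$ are supported in $\mathcal N_{j+1}$, and for $j>j_0$,*
$$|u_j|_1\le\mathrm{const}\,\lambda M^{-j},\qquad |D_j|,\ |X_{j_0}|\le\frac{\mathrm{const}}E,\qquad |X_j|\le\frac{\mathrm{const}\,\lambda\mathfrak l_j}E .$$

**(P3)** *The kernels of $\mathcal Y$ obey $\|\mathcal Y_n\|\le\mathrm{const}\,\lambda^{\max\{n-2,2\}/2}$. For $j\le N$ and $\psi$ with momenta in $\mathcal N_j$, the kernel of degree $n$ of $\mathcal W_j(0,\psi)$ is a sum of kernels $w_{j,n}(\,\cdot\,;s_1,\dots,s_n)$, $s_r\in\Sigma_j$. The Fourier transform of each is supported in the corresponding extended sectors. We have $w_{j,2}=0$ and*
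$$|w_{j,n}|_1+\frac1{\mathfrak l_j}|w_{j,n}|_3\le\mathrm{const}^n\,\lambda^{(n-2)/2}\,\frac{\mathfrak l_j}{M^{2j}}\Big(\frac{M^j}{\mathfrak l_j}\Big)^{n/2}.$$

**(P4)** *There are $C^2$ functions $\check p^{(m)}(k)$, $m\ge2$, that vanish at $k_0=0$ and obey*
$$\begin{aligned}
|\partial_{k_0}^d\check p^{(m)}|&\le\mathrm{const}\,\lambda\,\mathfrak l_mM^{(d-1)m}&&\text{for }d=1,2,\\
\Big|\check u_j-\sum_{m<j}\check p^{(m)}\Big|&\le\mathrm{const}\,\lambda\,\mathfrak l_jM^{-j}&&\text{on }\mathcal N_j .
\end{aligned}$$
*They are analytic in $V$ and vanish for $V=0$. Under the reality condition, $\check p^{(m)}(-k_0,\mathbf k)=\overline{\check p^{(m)}(k_0,\mathbf k)}$.*

**(P5)** *We have $|K_j|_1\le\mathrm{const}\,\lambda\,\mathfrak l_jM^{-j}$. The map $K_{j+1}\mapsto K_j$ is independent of $N$ and has Lipschitz constant at most $\kappa M^\aleph$. In the norms above, $u_j$ and $w_{j,n}$ are Lipschitz functions of $K_j$, and $\mathcal Y_n$ is a Lipschitz function of $K_{j_0}$. For $j<N$ and $E(k)>0$, the values $D_j(k)$ and $X_j(k)$ are continuous functions of $K_j,K_{j+1}$.*

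This restates part of [FKTf2, Theorem VIII.5] and of its recursive construction in §§IX–X of that paper, with the spatial moments discarded. The pair $\mathcal G_j,\mathcal W_j$ belongs to the input data at scale $j\le N$, and $\mathcal G_{N+1}$ is $\mathcal G^{\rm rg}_N(0)$. The covariance $X_j$ implements the change of Wick ordering between scales. The individual bounds are found in [FKTf2] as follows:

- (P2): Lemmas VIII.7 and B.1.
- (P3): Theorem V.8 and Definition IX.1.
- (P4): Definition VIII.1 and Lemma VIII.7.
- (P5): Definitions VI.9 and VI.11, Lemma IX.8, and the bounds on $K$–derivatives in the statements just listed.

None of the bounds in (P2)–(P5) involves the external field.

**Remark II.3.** By (P5), replacing $N$ by $N+1$ changes $K_j$ by at most
$$\mathrm{const}\,(\kappa M^\aleph)^{N-j}\mathfrak l_NM^{-N}=\mathrm{const}\,\mathfrak l_jM^{-j}(\kappa/M)^{N-j}.$$
Hence, for fixed $j$ and $n$, the kernels $K_j,u_j,w_{j,n},\mathcal Y_n$ converge in norm as $N\to\infty$, and $D_j,X_j$ converge pointwise on $\{E>0\}$.

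Let $\Gamma_j^N$ be the Fourier transform of the two point function defined by $\mathcal G_j$. It is normalized so that $\frac12\phi JXJ\phi$ contributes $X(k)$. Set $\Gamma^N=\Gamma^N_{N+1}$. When $E(k)>0$, let $q=q(k)$ be the smallest integer $q>j_0$ with $E(k)\ge M^{-q-1}$. The following estimate is proven in §IV.

**Theorem II.4.**

i) *$\Gamma^N$ is a continuous function that vanishes unless $\mathbf k\in\operatorname{supp}U$, and*
$$\Big|\Gamma^N(k)-S(k)-\sum_{j=j_0+1}^NC_j(k)\Big|\le\mathrm{const}\,\lambda\,\frac{\mathfrak l_qM^q}{(1+|k_0|)^2}.\tag{II.1}$$

ii) *As $N\to\infty$, $\Gamma^N$ converges uniformly on compact subsets of $\{E>0\}$.*

**Proof of Theorem I.1 from Theorem II.4:** Let $\Gamma=\lim\Gamma^N$. It is continuous on $\{E>0\}$. Define
$$z(\mathbf k)=\frac1i\sum_{m\ge2}\partial_{k_0}\check p^{(m)}(0,\mathbf k),\qquad Z=1-z,\qquad
\Gamma_0(k)=U(\mathbf k)\Big[\frac1{iZk_0-e}+\frac{1-Z^{-1}}{ik_0-1}\Big].$$
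By (P4), $z$ is real and continuous, and $|z|\le\mathrm{const}\,\lambda$. We claim that $R=\Gamma-\Gamma_0$ obeys
$$|R(k)|\le\mathrm{const}\,\lambda\min\{E^{\aleph-1},E^{-2}\}.\tag{II.2}$$
We may assume that $\mathbf k\in\operatorname{supp}U$. The right side of (II.1) then obeys this bound, so it suffices to compare $S+\sum C_j$ with $\Gamma_0$ for $N>q$.

Suppose that $q>j_0+1$. Then $S(k)=0$ and $\nu^{(q)}(k)+\nu^{(q+1)}(k)=U(\mathbf k)=1$. On $\mathcal N_j$, Taylor's theorem and (P4) give
$$|\check u_j-izk_0|\le\mathrm{const}\,\lambda\Big(\frac{\mathfrak l_j}{M^j}+k_0^2\sum_{m<j}\mathfrak l_mM^m+|k_0|\sum_{m\ge j}\mathfrak l_m\Big)\le\mathrm{const}\,\lambda\frac{\mathfrak l_j}{M^j}.$$
Therefore $C_q+C_{q+1}=(iZk_0-e)^{-1}+O(\lambda\mathfrak l_qM^q)$. The second term of $\Gamma_0$ is $O(\lambda)$.

Suppose that $q=j_0+1$, so that $E$ is bounded below. The numerators of $S$ and the $C_j$ add up to $U$, and their denominators are $ik_0-e+O(\lambda)$. Thus $S+\sum C_j=U/(ik_0-e)+O(\lambda E^{-2})$. Also
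$$\Gamma_0-\frac U{ik_0-e}=\frac UZ\Big[\frac1{ik_0-e/Z}-\frac1{ik_0-e}\Big]+U(1-Z^{-1})\Big[\frac1{ik_0-1}-\frac1{ik_0-e}\Big]=O(\lambda E^{-2}).$$
This proves (II.2).

By (II.1), $|\Gamma^N-U/(ik_0-e)|\le\mathrm{const}\min\{E^{-1},E^{-2}\}$, which is integrable over $\mathbb R\times\operatorname{supp}U$. So $\Gamma^N-\Gamma\to0$ in $L^1$, and its inverse Fourier transform tends to zero uniformly. By (P1), $\check G_2=\Gamma$ as tempered distributions. The transform can also be taken classically, piece by piece. Indeed $R\in L^1\cap L^2$, while the spatial transform of the piece belonging to $\Gamma_0$ is bounded, has compact support in $\mathbf k$, and decays exponentially in $x_0$ when $e(\mathbf k)\ne0$.

Where $U=1$, we have $(ik_0-e)\Gamma=1+O(\lambda)$. Hence $\Sigma=ik_0-e-1/\Gamma$ is continuous on $\{E>0\}$. By (II.2), $\Sigma=izk_0+O(E^{1+\aleph})$ for small $E$. So $\Sigma$ extends continuously by zero to $\{E=0\}$, and $\partial_{k_0}\Sigma(0,\bar{\mathbf k})=iz(\bar{\mathbf k})$. This completes part (i).

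For $\tau>0$ and $e(\mathbf k)\ne0$, the residue theorem gives
$$\int\frac{dk_0}{2\pi}\,e^{ik_0\tau}\,\Gamma_0=\frac UZ\,e^{\tau e/Z}\,\mathbf 1_{\{e<0\}}.$$
By (II.2), $|R|\le\mathrm{const}\min\{|k_0|^{\aleph-1},k_0^{-2}\}$, which is integrable in $k_0$. By dominated convergence,
$$n(\mathbf k)=\frac{U(\mathbf k)}{Z(\mathbf k)}\mathbf 1_{\{e(\mathbf k)<0\}}+\int\frac{dk_0}{2\pi}R(k_0,\mathbf k),$$
and the last integral is continuous on all of $\mathbb R^2$. This proves (ii) and shows that the jump is $1/Z(\bar{\mathbf k})>\frac12$. Finally, $z$ is a bounded analytic function of $V$ that vanishes at $V=0$. The Schwarz lemma gives $1/Z=1+O(V)$. ∎

## III. Norms with an External Label

Let $\|g\|_{\mathcal A}$ be the total variation of the inverse Fourier transform of $g$. This norm is submultiplicative and invariant under affine changes of $k$.

For $j>j_0$, choose a partition of unity on $F$ adapted to the sectors $s\in\Sigma_j$. Extend it by projection onto $F$ and multiply it by a smooth cutoff in $M^jE$. This gives functions $0\le\chi_s\le1$, supported in $\{E\le2M^{1/2-j}\}$, with $\sum_s\chi_s=1$ on $\mathcal N_j$. They have the following properties (compare [FKTo3, §XIII]).

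**(S1)** Each $\operatorname{supp}\chi_s$ has diameter at most $\kappa\mathfrak l_j$. A ball of radius $r\ge\mathfrak l_j$ meets at most $\kappa r/\mathfrak l_j$ of these supports.

**(S2)** $\|\chi_s\|_{\mathcal A}\le\kappa$.

To see (S2), rescale $k_0$ and the direction normal to $F$ by $\delta=M^{1/2-j}$, and the tangential direction by $\mathfrak l_j$. Since $\mathfrak l_j^2\le\delta\le\mathfrak l_j$, the support and the first four derivatives of the rescaled function are bounded by $\kappa$. Now integrate by parts.

We call two sectors *neighbours* if the supports of their functions $\chi_s$ meet. Each sector has at most $\kappa$ neighbours.

**Definition III.1.** Consider a covariance $X$ on labelled fields that pairs only $a=0$ with $a=1$. It has *Gram constant* $\gamma$ if these entries are inner products of vectors of length at most $\gamma$. It has *contraction bound* $c$ if $|X|_1\le c$.

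Squares of Gram constants are subadditive. Tensoring with a positive semidefinite matrix of unit diagonal preserves a Gram constant. By Gram's inequality, Gaussian moments of order $n$ are bounded by $\gamma^n$.

**Lemma III.2.** *There is a constant $\Lambda$ such that the following holds with*
$$b_j^2=\Lambda\,\mathfrak l_jM^{-j},\qquad c_j=M^{2j}/\mathfrak l_j .$$
*The labelled covariances $b_j^{-2}\chi_sX\chi_{s'}$, for $X=C_j,D_j,X_j$, have Gram constants $1,1,\sqrt{\mathfrak l_j}$ respectively. The first has contraction bound $c_j$, and $\|\chi_sC_j\|_{\mathcal A}\le\mathrm{const}\,M^j$.*

*As $N\to\infty$, $\chi_sC_j$ converges in $\|\cdot\|_{\mathcal A}$, and the position space kernels of all three covariances converge uniformly.*

**Proof:** The rescaling used for (S2) shows that $\|\chi_s\nu^{(j)}\|_{\mathcal A}\le\mathrm{const}$. It also provides a function $g_s$ with $\|g_s\|_{\mathcal A}\le\mathrm{const}\,M^j$ that equals $(ik_0-e)^{-1}$ on the support of $\chi_s\nu^{(j)}$. On that support, $\check u_j$ agrees with the sum $v_s$ of a bounded number of its sector components. By (P2), $\|v_s\|_{\mathcal A}\le\mathrm{const}\,\lambda M^{-j}$. The Neumann series
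$$\chi_sC_j=\chi_s\nu^{(j)}g_s\sum_{n\ge0}(g_sv_s)^n$$
gives the bound on $\chi_sC_j$, and with it the contraction bound for large $\Lambda$.

The Fourier representation expresses $\chi_sX\chi_{s'}$ as an inner product of vectors with squared lengths $\int\chi_s^2|X|\,d^3k/(2\pi)^3$. Since $\int\chi_s^2E^{-1}d^3k\le\mathrm{const}\,\mathfrak l_jM^{-j}$, the Gram constants follow from (P2).

The convergence statements follow from Remark II.3, the Neumann series and dominated convergence. ∎

We treat the external field as one more sector.

**Definition III.3.** A *labelled function* at scale $j$ is a Grassmann function $f$ of fields $\Psi(\xi,s)$, $s\in\Sigma_j\cup\{*\}$. Let $f_n$, $n=2,4,\dots$, be its antisymmetric kernels. Set $|f_n|=|f_n|_1+\mathfrak l_j^{-1}|f_n|_3$ and
$$\|f\|_{j,\rho}=c_j\sum_n\rho^n|f_n|,\qquad \|f\|^+_{j,\rho}=\|f\|_{j,\rho}+\frac{c_j}{\mathfrak l_j}\rho^2|f_2|_1 .$$
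Given a ball $B$ in momentum space and a weight $h_j>0$, we say that $f$ *represents* $\mathcal W$ at scale $j$ if
$$\mathcal W(\phi,\psi)=f(\Psi),\qquad\Psi(\cdot,s)=b_j^{-1}\chi_s\psi,\qquad\Psi(\cdot,*)=h_j^{-1}\phi,$$
whenever $\phi$ has momenta in $B$ and $\psi$ has momenta in $\mathcal N_j$. Terms of degree three or more in $\phi$ are ignored. They never affect terms of lower degree in $\phi$.

Antisymmetrization and deletion of components do not increase these norms.

**Lemma III.4.**

i) *If one leg of $f_n$ is joined to one leg of $g_{n'}$ by a covariance with contraction bound $c$, the resulting kernel $f_n\circ g_{n'}$ obeys*
$$|f_n\circ g_{n'}|_1\le c\,|f_n|_1|g_{n'}|_1,\qquad|f_n\circ g_{n'}|\le c\,|f_n|\,|g_{n'}| .$$

ii) *If $X$ has Gram constant $\gamma$, then $\|e^{\Delta_X}f\|_{j,\rho}\le\|f\|_{j,\rho+\gamma}$.*

iii) *For $j\le N$, $\mathcal W_j(0,\psi)$ has a representative $w_j$ with $\|w_j\|^+_{j,20}\le\mathrm{const}\,\lambda$. Each kernel of $w_j$ converges as $N\to\infty$.*

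**Proof:** i) With one label fixed, say on $f_n$, first sum the labels of $g_{n'}$ other than that of its joined leg. Then sum along the line, and then over $f_n$. This gives the first bound.

With three labels fixed, one factor carries at least two of them. If it carries all three, sum the other factor first. If it carries two, sum it first, counting its joined leg as a third fixed label. In both cases the result is at most $c\,(|f_n|_3|g_{n'}|_1+|f_n|_1|g_{n'}|_3)$, which gives the second bound.

ii) Integrating out $r$ chosen legs of $f_n$ inserts a moment bounded by $\gamma^r$. There are $\binom nr$ choices.

iii) Insert $\psi=\sum_t\chi_t\psi$ into (P3). A leg in the extended sector $s$ couples to a bounded number of labels $t$, and conversely. Hence
$$\|w_j\|^+_{j,20}\le\sum_{n\ge4}\mathrm{const}^n\lambda^{(n-2)/2}\le\mathrm{const}\,\lambda .$$
Convergence follows from Remark II.3. ∎

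## IV. The Recursion for the External Field

### One Scale

In this subsection we suppress the index $j$. Let $C,D,X$ be labelled covariances that vanish unless their two labels are neighbouring sectors. In particular, they vanish on the label $*$. Assume that they have Gram constants $1,1,\sqrt{\mathfrak l}$, and that $C$ has contraction bound $c$.

Let $T_s$ be convolution operators with $\sum_s\|T_s\|\le1$. Write $f^T$ for the result of replacing each $\Psi(\cdot,s)$ in $f$ by $\Psi(\cdot,s)+T_s\Psi(\cdot,*)$. Define
$$\mathcal Rf=e^{\Delta_{D+X}}\,\Omega_C\big(e^{-\Delta_{C+D}}f^T\big).$$

**Proposition IV.1.** *There is a constant $A\ge1$, independent of $M$ and $j$, such that the following holds whenever $\|f\|^+_{20}\le\frac1{16}$.*

i) $\|\mathcal Rf\|_1^+\le A\,\|f\|_{20}^+$.

ii) *Let the data depend on $N$ and obey these hypotheses for every $N$. Suppose that $C$, $T_s$ and each kernel of $f$ converge in norm, and that $C,D,X$ converge uniformly. Then each kernel of $\mathcal Rf$ converges in norm.*

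**Proof:** Under the shift, each leg is either kept or converted into a $*$–leg. Conversion does not increase $|\cdot|_p$, because $\sum_s\|T_s\|\le1$. Hence
$$\|f^T\|_5^+\le\|f\|^+_{10}\le\varepsilon,\qquad\text{where }\varepsilon=\|f\|^+_{20}.$$
For $0\le t\le1$, put
$$D(t)=(1-t)C+D,\qquad g(t)=e^{\Delta_{D(t)}}\,\Omega_{tC}\big(e^{-\Delta_{C+D}}f^T\big).$$
Then $g(0)=f^T$ and $\mathcal Rf=e^{\Delta_X}g(1)$.

*Bound on all kernels.* We use the tree formula [AR, SW]:
$$\Omega_C(H)=\sum_{v\ge1}\frac1{v!}\sum_{\mathcal T}\int dp_{\mathcal T}(\mu)\;e^{\Delta_{\mu\otimes C}}\prod_{\{\alpha,\beta\}\in\mathcal T}\Delta_C^{\alpha\beta}\;H(\Psi_1)\cdots H(\Psi_v)\Big|_{\Psi_1=\dots=\Psi_v=\Psi}.$$
Here $\mathcal T$ runs over the trees on $\{1,\dots,v\}$, and $\Delta_C^{\alpha\beta}$ joins a leg of copy $\alpha$ to a leg of copy $\beta$. The probability measure $p_{\mathcal T}$ depends only on $\mathcal T$ and is carried by positive semidefinite matrices $\mu$ with unit diagonal.

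In the resulting formula for $g(t)$, the vertices are $f^T$ and the tree lines are $tC$. The Laplacian in the exponent has covariance
$$\big(t\mu_{\alpha\beta}+1-t\big)C+D-\delta_{\alpha\beta}(C+D),$$
which has Gram constant $2$.

Let $P(\rho)=\sum_n\rho^n|f^T_n|$. Apply Lemma III.4.i along the tree, and bound the remaining contractions as in Lemma III.4.ii. A tree with degrees $d_1,\dots,d_v$ then contributes at most
$$c^v\prod_\alpha P^{(d_\alpha)}(4)\le\big(cP(5)\big)^v\prod_\alpha d_\alpha!\le\varepsilon^v\prod_\alpha d_\alpha!$$
to $\|g(t)\|_2$.

For $v\ge2$ there are $(v-2)!/\prod(d_\alpha-1)!$ trees with these degrees. There are at most $4^{v-1}$ degree sequences, and $\prod d_\alpha\le2^{v-2}$. Therefore
$$\|g(t)\|_2\le\sum_{v\ge1}8^{v-1}\varepsilon^v\le2\varepsilon .\tag{IV.1}$$

*The gain in the two legged kernel.* When $g(t)$ is differentiated, the two terms linear in $\Delta_C$ cancel. What remains is the Wick ordered flow equation of [S],
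$$\partial_tg=\tfrac12\,e^{\Delta^{12}_{D(t)}}\Delta_C^{12}\;g(\Psi_1)\,g(\Psi_2)\Big|_{\Psi_1=\Psi_2=\Psi}.\tag{IV.2}$$
A two legged term on the right joins $g_n$ to $g_{n'}$ by $r$ lines, where $n+n'=2r+2$. One line is $C$. The other $r-1$ form a determinant of entries of $D(t)$, which is bounded by $2^{r-1}$. The legs can be chosen in $r^2\binom nr\binom{n'}r\le r^2n^2n'^2$ ways.

If $r\le2$, then $n=2$ or $n'=2$, and the term has norm $|\cdot|_1$ at most $\kappa c\,|g_n|_1|g_{n'}|_1$.

Let $r\ge3$. Fix the label of an external leg, say on $g_n$. The determinant vanishes unless the label of each of its legs on $g_{n'}$ is a neighbour of the label of one of its legs on $g_n$. So, once all labels of $g_n$ are given, two chosen determinant legs of $g_{n'}$ have at most $(\kappa r)^2$ possible pairs of labels. Together with the leg attached to $C$, they make three fixed labels on $g_{n'}$. Including all the combinatorial factors, the term has norm $|\cdot|_1$ at most
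$$\kappa\,2^{n+n'}c\,|g_n|_1|g_{n'}|_3\le\kappa\,\mathfrak l\,2^{n+n'}c\,|g_n|\,|g_{n'}| .$$

Set $y(t)=c\,|g_2(t)|_1$. These two estimates, (IV.1) and (IV.2) give
$$y(t)\le y(0)+\kappa\int_0^t\big(\varepsilon\,y(t')+\mathfrak l\,\varepsilon^2\big)\,dt' .$$
Since $y(0)\le\mathfrak l\varepsilon$, Gronwall's inequality yields $y(1)\le\kappa\mathfrak l\varepsilon$.

*The change of Wick ordering.* By Lemma III.4.ii, $\|\mathcal Rf\|_1\le\|g(1)\|_2\le2\varepsilon$. Since $X$ has Gram constant $\sqrt{\mathfrak l}$,
$$c\,|(\mathcal Rf)_2|_1\le y(1)+c\sum_{n\ge4}\binom n2\mathfrak l^{(n-2)/2}|g_n(1)|_1\le\kappa\mathfrak l\varepsilon .$$
This proves (i).

For (ii), expand a kernel of $\mathcal Rf$ according to the tree, the degrees of its vertices and the contracted legs. Each term converges as $N\to\infty$. Furthermore, $c\,|f_n|\le20^{-n}/16$ for every $N$, and $\sum_{n=2,4,\dots}10^n20^{-n}<1$. So the argument for (IV.1), applied to these upper bounds, provides a summable majorant that is independent of $N$. ∎

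### Passing to Shorter Sectors

Set $L=M^\aleph=\mathfrak l_j/\mathfrak l_{j+1}$. For a number $0<\theta\le1$, to be chosen, let the weights obey
$$h_{j+1}=\theta\,M^{-1/2}L^{-3/2}\,h_j .\tag{IV.3}$$

**Lemma IV.2.** *There is a constant $\kappa_1\ge1$, independent of $M$ and $\theta$, such that the following holds when $M/L\ge\kappa_1$. Let $B$ have radius at most $\mathfrak l_{j+1}$. Let $g$ be a labelled function at scale $j$, each term of which has one or two $*$–legs and at least one other leg. Then there is a labelled function $g'$ that represents the same function at scale $j+1$, with*
$$\|g'\|^+_{j+1,20}\le\kappa_1\theta\,\omega_j\,\|g\|^+_{j,1},\qquad
\omega_j=\begin{cases}M&\text{if }B\cap\mathcal N_{j+1}\ne\emptyset,\\1&\text{otherwise.}\end{cases}$$
*The map $g\mapsto g'$ is linear, acts degree by degree and does not depend on $N$.*

**Proof:** For $\psi$ with momenta in $\mathcal N_{j+1}$, we have $\chi_s\psi=\sum_{s'}\chi_s\chi_{s'}\psi$. The sum is over those $s'\in\Sigma_{j+1}$ whose support meets that of $\chi_s$. Substitute this, and absorb $\chi_s$ into the kernel. By (S2) this costs a factor $\kappa$ per leg. By (S1), each $s$ is associated with at most $\kappa L$ labels $s'$, and each $s'$ with at most $\kappa$ labels $s$.

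Next, for each choice of the indices $a$, delete the components for which momentum conservation cannot hold with momenta in $B$ and in the supports of the $\chi_{s'}$. They contribute zero.

Consider the part of $g_n$ that has $m$ legs labelled $*$. We claim that, apart from the change of weights, the norm $|\cdot|$ grows by at most $\kappa^nL^{n-2}$.

- In $|\cdot|_3$, at most $n-3$ sector labels are summed. The prefactor $1/\mathfrak l_j$ grows by one more factor of $L$.
- In $|\cdot|_1$, at most $n-2$ sector labels are summed, unless $m=1$ and the fixed leg is the $*$–leg.
- In that remaining case $n-1$ sector labels are summed. Given $n-2$ of them, momentum conservation forces the last sector to meet a ball of radius $\kappa n\mathfrak l_{j+1}$. This leaves at most $\kappa n$ choices for it.

Including the weights and the change of radius from $1$ to $20$, the total factor is at most
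$$\kappa^nL^{n-2}\,\frac{c_{j+1}}{c_j}\Big(\frac{b_{j+1}}{b_j}\Big)^{n-m}\Big(\frac{h_{j+1}}{h_j}\Big)^m=\kappa^n\,\theta^mL^{1-m}\Big(\frac LM\Big)^{n/2-2}.$$
Here we used $c_{j+1}/c_j=M^2L$, $b_{j+1}/b_j=(ML)^{-1/2}$ and (IV.3). For $n\ge4$ this factor is at most $\kappa^4\theta$, provided $M/L\ge\kappa^2$.

For $n=2$ we have $m=1$. The extra term in $\|\cdot\|^+$ costs a further factor $L$, so the total is $\kappa^2\theta M$. The two legs carry the same momentum. If $B$ misses $\mathcal N_{j+1}$, this term therefore represents zero, and we delete it. ∎

### Summing over Scales

Fix $\theta=1/(2A\kappa_1)$. This number does not depend on $M$. We require $M\ge8$ to be so large that
$$M/L=M^{1-\aleph}\ge\max\{\kappa_1,\,2\theta^{-2}\}.\tag{IV.4}$$

**Proof of Theorem II.4:** Fix $k$ with $E(k)>0$, and let $q=q(k)$. Let $B$ be an open ball about $k$ on which $\frac12E(k)<E<2E(k)$. Then $B$ misses $\mathcal N_{q+2}$. If $q>j_0+1$, then $S$ and all $C_j$ with $j<q$ vanish on $B$.

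By (P1), a field $\phi$ with momenta in a given open set does not enter the recursion until one of $S,C_j$ is nonzero on that set. Hence $\Gamma^N$ vanishes near $\{E=0\}$, for $\mathbf k\notin\operatorname{supp}U$, and on $B$ when $q>N$. We may thus assume that $\mathbf k\in\operatorname{supp}U$ and $q\le N$. Shrink $B$ so that its radius is at most $\mathfrak l_N$.

*Choice of weights.* Set
$$h_q=\frac{(1+|k_0|)\,b_q}{\Lambda'M^q},$$
and define $h_j$ for $j>q$ by (IV.3). The shift $\psi\mapsto\psi+C_jJ\phi$ is implemented by $T_s=(h_j/b_j)\chi_sC_jJ$. We replace $T_s$ by zero unless $B$ meets the support of $\chi_sC_j$.

A nonzero $T_s$ occurs only for $j=q$ or $q+1$, only when $|k_0|\le1$, and only for at most $\kappa$ labels $s$. By Lemma III.2, a sufficiently large constant $\Lambda'$ makes $\sum_s\|T_s\|\le1$.

*Initialization.* We shall construct representatives $a_j$ of $\mathcal W_j(\phi,\psi)-\mathcal W_j(0,\psi)$, for $q\le j\le N$, with
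$$\|a_j\|^+_{j,20}\le\mathrm{const}\,\lambda .\tag{IV.5}$$
If $q>j_0+1$, take $a_q=0$. In this case $\Gamma_q^N=S=0$ on $B$.

Let $q=j_0+1$. Choose a bump function $\beta$, of fixed small radius, centred at $k$ and supported where $E\ge E(k)/2$. Shrinking $B$ if necessary, we have $\beta=1$ on $B$. The function $g=\beta/(ik_0-e)$ obeys $\|g\|_{\mathcal A}\le\mathrm{const}/(1+|k_0|)$. By (P5), $\|\check K_{j_0}\|_{\mathcal A}\le\mathrm{const}\,\lambda$. So $S$ agrees on $B$ with
$$\tilde S=\big(U-\nu^{(\ge j_0+1)}\big)\,g\sum_{n\ge0}(-\check K_{j_0}g)^n,\qquad\text{and}\qquad h_q\|\tilde S\|_{\mathcal A}\le\mathrm{const}.$$
Substitute
$$\psi+SJ\phi=b_q\sum_s\Psi(\cdot,s)+h_q\tilde SJ\,\Psi(\cdot,*)$$
into $\mathcal Y$, and apply $e^{\Delta_{X_{j_0}}}$. The number of sectors, the numbers $b_q,c_q,\mathfrak l_q$ and the Gram constant of $X_{j_0}$ are now all constants. By (P3) and Lemma III.4.ii, the result has norm $\|\cdot\|^+_{q,20}\le\mathrm{const}\,\lambda$.

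Let $a_q$ consist of its terms that have both kinds of legs. The term with two $*$–legs and no others gives
$$|\Gamma^N_q-S|\le\mathrm{const}\,\lambda\,h_q^{-2}\le\mathrm{const}\,\lambda\,(1+|k_0|)^{-2}\qquad\text{on }B.\tag{IV.6}$$

*Recursive step.* Let $f_j=w_j+a_j$, with $w_j$ from Lemma III.4.iii. It represents $\mathcal W_j$. Form $\mathcal Rf_j$ using the labelled covariances of Lemma III.2. Because $C_j,D_j,X_j$ are supported in $\mathcal N_j$, the function $\mathcal Rf_j$ represents the last term in the second line of (P1).

For $j<N$, apply Lemma IV.2 to the terms of $\mathcal Rf_j$ that have both kinds of legs, and call the result $a_{j+1}$. As long as $\|f_j\|^+_{j,20}\le\frac1{16}$, Proposition IV.1 and the choice of $\theta$ give
$$\|a_{j+1}\|^+_{j+1,20}\le\tfrac12\,\omega_j\big(\|a_j\|^+_{j,20}+\mathrm{const}\,\lambda\big).$$
Here $\omega_j=1$ for all $j>q$, and $\omega_q\le M$. Thus (IV.5) follows by induction, with a constant independent of $j$. For small $\lambda$ the hypothesis of Proposition IV.1 holds at every step.

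*The increments.* Let $r_j$ be the kernel in $\mathcal Rf_j$ with two $*$–legs and no others. On $B$, the difference $\Gamma^N_{j+1}-\Gamma^N_j-C_j$ is a Fourier transform of a component of $2h_j^{-2}r_j$. It is therefore continuous. By Proposition IV.1, $|r_j|_1\le\mathrm{const}\,\lambda\,\mathfrak l_j/c_j$. Hence
$$|\Gamma^N_{j+1}-\Gamma^N_j-C_j|\le\mathrm{const}\,\lambda\,\frac{\mathfrak l_j^2}{M^{2j}h_j^2}.$$
For $j=q$ the last fraction is $\mathrm{const}\,\mathfrak l_qM^q(1+|k_0|)^{-2}$. By (IV.3) and (IV.4), increasing $j$ by one multiplies it by $\theta^{-2}L/M\le\frac12$. So
$$|\Gamma^N_{j+1}(k)-\Gamma^N_j(k)-C_j(k)|\le\mathrm{const}\,\lambda\,2^{-(j-q)}\frac{\mathfrak l_qM^q}{(1+|k_0|)^2}.\tag{IV.7}$$
Summing over $j$, and using (IV.6) when $q=j_0+1$, proves part (i).

*The limit $N\to\infty$.* Fix a scale $m>q$. The steps $j<m$ only require the radius of $B$ to be at most $\mathfrak l_m$, so for them $B$ can be chosen independently of $N$.

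The initial kernels converge as $N\to\infty$, by Remark II.3 and dominated convergence in the series that define them. Lemma III.2, Lemma III.4.iii, Proposition IV.1.ii and Lemma IV.2 then show inductively that every kernel of $a_j$ and $r_j$, $j<m$, converges in norm. Hence $\Gamma_m^N$ converges uniformly on $B$.

Finally, let $Q$ be a compact subset of $\{E>0\}$, and let $m\ge\max_Qq+2$. Covering $Q$ by finitely many balls shows that $\Gamma^N_m$ converges uniformly on $Q$. All $C_j$ with $j\ge m$ vanish on $Q$. By (IV.7),
$$\sup_Q|\Gamma^N-\Gamma_m^N|\le\mathrm{const}_Q\,2^{-m}\qquad\text{for all }N\ge m .$$
Since $m$ can be arbitrarily large, $\Gamma^N$ is uniformly Cauchy on $Q$. This proves part (ii). ∎

## Notation

| Symbol | Description | Reference |
|---|---|---|
| $\kappa$, const | constants independent of $M$, and possibly dependent on $M$ | §II |
| $E$, $\mathfrak l_j$, $\mathcal N_j$ | distance to the singularity, sector length, $j$-th neighbourhood | §II |
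| $\lvert\cdot\rvert_p$ | norm with $p$ labels fixed | Definition II.1 |
| $C_j$, $D_j$, $X_j$ | covariances for integration, Wick ordering and its change | Theorem II.2 |
| $q$ | scale of the external momentum | before Theorem II.4 |
| $\Gamma^N_j$, $\Gamma^N$ | two point functions in momentum space | before Theorem II.4 |
| $b_j$, $c_j$ | weight of a sector leg, contraction bound | Lemma III.2 |
| $\lVert\cdot\rVert_{j,\rho}$, $\lVert\cdot\rVert^+_{j,\rho}$ | norms of labelled functions | Definition III.3 |
| $h_j$ | weight of an external leg | (IV.3) |
| $\mathcal R$ | one renormalization group step | before Proposition IV.1 |
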